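\documentclass[a4paper]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red,urlcolor=blue]{hyperref}

\newcommand{\rk}{\operatorname{rk}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Sing}{\operatorname{Sing}}
\newcommand{\GIT}{/\!\!/}
\newcommand{\K}{\Bbbk}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\gf}{\mathfrak{g}}
\newcommand{\hh}{\mathfrak{h}}
\newcommand{\tf}{\mathfrak{t}}
\newcommand{\cc}{\mathfrak{c}}
\newcommand{\lf}{\mathfrak{l}}
\newcommand{\kk}{\mathfrak{k}}
\newcommand{\zz}{\mathfrak{z}}
\newcommand{\liesl}{\mathfrak{sl}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\title[Normality of null-fibers]{A short proof of the normality criterion for null-fibers of $\theta$-representations}
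\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bulois showed that, for a stable locally free $\theta$-representation coming from a simple Lie algebra, the null-fiber of the moment map is normal with exactly five exceptions. His proof uses matrix models in the classical types and three computer calculations in the exceptional ones. We give a short proof by hand, in which no nilpotent orbit has to be listed. The five exceptions have a common cause: they are the cases of rank one in which a non-zero element of the Lie algebra acts with square zero.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

The ground field $\K$ is algebraically closed, of characteristic zero. A representation $V$ of a connected reductive group $G$, with Lie algebra $\gf$, has a moment map
\[\mu:V\oplus V^*\to\gf^*,\qquad \mu(x,y)(z)=\langle y,z\cdot x\rangle .\]
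Its null-fiber is the scheme $X:=\mu^{-1}(0)$. The representation is called \emph{stable} if its general orbit is closed, and \emph{locally free} if its general stabilizer is finite.

When $(G,V)$ is one of Vinberg's $\theta$-representations \cite{Vin76}, $X$ is a commuting scheme in a graded Lie algebra $\hh$. In the stable locally free case, Panyushev \cite{Pan94} proved that $X$ is a reduced irreducible complete intersection, and that it is normal for gradings by $\ZZ_2$. For arbitrary gradings of a simple $\hh$, Bulois \cite[Theorem~4.6]{Bu17} proved that normality fails in exactly five cases; see also \cite[Remark~5.4]{BLLT}. We reprove this theorem in full (Theorem~\ref{main}).

The proof in \cite{Bu17}, the only one we know of, reduces to rank one by means of decomposition classes. It classifies the classical gradings of rank one through matrix models, and treats them with a theorem on tori. A computer is then used to list the exceptional gradings of rank one, to test each nilpotent orbit in eight of them, and to exclude the five bad ones from Levi subalgebras.

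We keep the reduction to rank one, which is due to Panyushev and Bulois, and read it off the fibers of $X\to V\GIT G$. The main change is that we fix an element $z\in\gf$ and study the points that it kills, instead of fixing a nilpotent orbit in $V$. If $z$ acts with square zero, it kills a whole conormal space (Lemma~\ref{square}). Applied to a root vector, this gives all five exceptions at once. Two dimension counts, for $z$ semisimple and for $z$ nilpotent, give all the normal cases of rank one (Proposition~\ref{rankone}). To our knowledge, these two statements had not been applied to the problem before.

The other ingredients are known. The structure and the classification of the gradings in question are in \cite{RLYG}, which builds on \cite{Pan05}, and the Levi subalgebras of rank one are determined in the exceptional types in \cite{Xue26}. We do not rely on these lists. The part we need is derived from Springer's formula for the eigenvalues of a regular element \cite{Spr74}, and the last computer calculation is replaced by a bound of Vinberg on the rank. From Lie theory we assume only the basic results of Vinberg and Kac recalled in Section~\ref{theta}, and standard facts on Weyl groups.

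For completeness, Section~\ref{tori} gives a brief proof of the companion theorem on tori. It is not used elsewhere.

\section{Generalities}

For $z\in\gf$, we write $V^z$ and $X^z$ for the sets of points of $V$ and $X$ killed by $z$. Stabilizers in $\gf$ are denoted by $\gf^x$ and $\gf^{x,y}$. As in \cite{Pan94}, we cut $X$ along orbits. The part of $X$ lying over $G\cdot x$ is the conormal bundle
\[\Lambda_x:=G\cdot\bigl(\{x\}\times(\gf\cdot x)^\perp\bigr),\]
which is irreducible of dimension $\dim V$. In particular,
\begin{equation}\label{finite}
\text{if $V$ has finitely many orbits, then }\dim X=\dim V.
\end{equation}

\begin{lemma}\label{serre}
Assume that $\dim X\leqslant2\dim V-\dim G$. Then $X$ is a complete intersection of pure dimension $2\dim V-\dim G$, and $\Sing X=\bigcup_{z\neq0}X^z$. It is normal if and only if $\Sing X$ has codimension at least $2$.
\end{lemma}

\begin{proof}
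The scheme $X$ is given by $\dim G$ equations, and the transpose of $d_{(x,y)}\mu$ has kernel $\gf^{x,y}$. Apply the Jacobian criterion and Serre's criterion.
\end{proof}

\begin{lemma}\label{square}
Let $z\in\gf$ act on $V$ with square zero, and assume that $V^z$ meets only finitely many orbits. Then $G\cdot X^z$ contains some $\Lambda_x$.
\end{lemma}

\begin{proof}
One orbit meets $V^z$ in a dense open subset; let $x$ lie in this subset. Taking tangent spaces at $x$ gives $V^z\subset\gf\cdot x$. Hence $z\cdot V\subset V^z\subset\gf\cdot x$, so $z$ kills $(\gf\cdot x)^\perp$ as well as $x$.
\end{proof}

\section{The null-fiber: torus case}\label{tori}

Let $G$ be a torus acting on $V=\K^n$ with weights $s_1,\dots,s_n$, which span a space of dimension $\rho$. Let $I_f$ be the set of those $i$ for which $s_i$ is not in the span of the other weights. The following is \cite[Theorem~2.2]{Bu17}. See \cite{BK12,HSS,Nag18} for closely related results; the map $q$ below is standard in hypertoric geometry.

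\begin{theorem}
The scheme $X$ is a reduced complete intersection of dimension $2n-\rho$. Its irreducible components are the closures of the sets $\{(x,y)\in X\mid x_i\neq0\Leftrightarrow i\in I\}$, where the complement of $I$ runs through the subsets of $I_f$. Normality of $X$, irreducibility of $X$ and the condition $I_f=\emptyset$ are equivalent.
\end{theorem}

\begin{proof}
The map $q(x,y)=(x_iy_i)_i$ is flat with reduced fibers, and $X=q^{-1}(K)$ for the linear space $K=\{u\in\K^n\mid\sum u_is_i=0\}$. This gives the first assertion. The coordinate $u_i$ vanishes on $K$ exactly when $i\in I_f$. Thus $X=X'\times\prod_{i\in I_f}\{x_iy_i=0\}$, where $X'$ is the null-fiber for the remaining weights. The map $X'\to K$ is smooth outside the loci $x_i=y_i=0$, $i\notin I_f$. Each locus has codimension $2$, since it lies over a hyperplane of $K$ and has codimension $1$ in each fiber there. So the cone $X'$ is normal, hence irreducible. The other assertions follow from the product decomposition.
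\end{proof}

\section{The null-fiber: \texorpdfstring{$\theta$}{theta} case}\label{theta}

Let $\hh=\bigoplus_{i\in\ZZ_m}\hh_i$ be a non-zero graded semisimple Lie algebra. Fix a primitive $m$-th root of unity $\zeta$, and let $\theta$ be the automorphism acting by $\zeta^i$ on $\hh_i$. Put $\gf=\hh_0$ and $V=\hh_1$, and let $G=H_0$ be the connected group of inner automorphisms with Lie algebra $\gf$. The Killing form identifies $V^*$ with $\hh_{-1}$, and then
\[X=\{(x,y)\in\hh_1\times\hh_{-1}\mid[x,y]=0\}.\]
A \emph{Cartan subspace} is a maximal subspace $\cc\subset V$ of commuting semisimple elements. Its dimension $r$ is the \emph{rank} of the grading. We use three standard facts.

\begin{itemize}[leftmargin=2.5em]
\item[(V)] \cite[\S\S1--4]{Vin76} The Jordan parts $x_s,x_n$ of $x\in V$ lie in $V$, and $G\cdot x$ is closed if and only if $x=x_s$. There are finitely many orbits of nilpotent elements in $V$. The quotient map $\pi:V\to V\GIT G$ is finite and surjective on $\cc$. For $a\in\cc$, the fiber $\pi^{-1}(\pi(a))$ consists of the orbits $G\cdot x$ with $x_s=a$, and these are finite in number.

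\item[(K)] \cite[Theorem~8.6, Proposition~8.6]{Kac90} Let $\hh$ be simple and $\theta$ of order $m$, and let $\ell$ be the order of $\theta$ modulo inner automorphisms. The grading is described by its \emph{Kac diagram}. This is the affine Dynkin diagram with twist $\ell$ of the type of $\hh$, with integer labels $v_i\geqslant0$ such that $m=\ell\sum a_iv_i$, where the $a_i$ are the marks of the diagram. The algebra $\gf$ is reductive in $\hh$, its rank is the number of nodes minus one, and its Dynkin diagram consists of the nodes labelled $0$. The module $V$ has one simple summand for each node labelled $1$, whose lowest weight is the root of that node.

\item[(F)] Suppose that $\theta$ permutes transitively the $j$ simple ideals of $\hh$, and let $\kk$ be one of them. Grade $\kk$ by $\ZZ_{m/j}$, with $\theta^j$ acting by $\zeta^{ij}$ on $\kk_i$. The projection $\hh\to\kk$ preserves brackets and maps each $\hh_i$ bijectively onto $\kk_i$. So $\hh$ and $\kk$ have the same null-fiber.
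\end{itemize}
By (K) and (F), a non-zero graded semisimple Lie algebra has a non-zero part of degree $0$.

\begin{theorem}\label{main}
Let $\hh$ be simple, and let $(G,V)$ be stable and locally free.
\begin{enumerate}[label=(\roman*)]
\item $X$ is a reduced and irreducible complete intersection.
\item $X$ is normal if and only if the Kac diagram is not in Table~\ref{bad}.
\item $X$ fails to be normal if and only if $r=1$ and some non-zero $z\in\gf$ acts on $V$ with square zero.
\end{enumerate}
\end{theorem}

\begin{corollary}
Under the same assumptions, $X$ is normal unless $\hh$ is of type $E$. In particular, it is normal in all classical types.
\end{corollary}

\begin{table}[ht]
\renewcommand{\arraystretch}{1.6}
\begin{tabular}{|c|c|c|}
\hline
Type & Kac diagram & $m$\\ \hline
$E_6^{(1)}$ & $\begin{smallmatrix}1&1&0&1&1\\&&1&&\\&&1&&\end{smallmatrix}$ & 9\\ \hline
$E_7^{(1)}$ & $\begin{smallmatrix}1&1&1&0&1&1&1\\&&&1&&&\end{smallmatrix}$ & 14\\ \hline
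$E_8^{(1)}$ & $\begin{smallmatrix}1&1&0&1&1&1&1&1\\&&1&&&&&\end{smallmatrix}$ & 24\\ \hline
$E_8^{(1)}$ & $\begin{smallmatrix}1&1&0&1&0&1&1&1\\&&1&&&&&\end{smallmatrix}$ & 20\\ \hline
$E_8^{(1)}$ & $\begin{smallmatrix}1&0&1&0&1&0&1&1\\&&0&&&&&\end{smallmatrix}$ & 15\\ \hline
\end{tabular}
\medskip
\caption{The five non-normal cases}\label{bad}
\end{table}

Parts (i) and (ii) are Bulois's theorem. We first prove (i). We then settle rank one in Propositions~\ref{rankone} and~\ref{list}, and reduce to rank one in Lemma~\ref{reduction}.

Let $(G,V)$ be stable and locally free. A general $s\in V$ is semisimple with $\gf^s=0$. The centralizer $\tf:=\hh^s$ is then a graded Levi subalgebra with $\tf_0=0$, which forces $[\tf,\tf]=0$. Thus:
\begin{equation}\tag{S}\label{S}
\parbox{0.8\linewidth}{there is a $\theta$-stable Cartan subalgebra $\tf$ of $\hh$ such that $\tf_0=0$ and $\tf_1$ contains a regular element $s$ of $\hh$.}
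\end{equation}
From now on we assume only that $\hh$ is semisimple and satisfies \eqref{S}. Then $\theta$ has order $m\geqslant2$, and $\cc:=\tf_1$ is a Cartan subspace. Let $\Phi$ be the root system of $(\hh,\tf)$. The operator $\ad s$ is bijective on $\hh/\tf$ and raises degrees by one, so the graded pieces of $\hh/\tf$ all have the same dimension. Hence
\begin{equation}\label{dims}
\dim\gf=|\Phi|/m,\qquad\dim V=\dim\gf+r.
\end{equation}
Since $\theta$ preserves the root lattice, its characteristic polynomial on $\tf$ is rational. All primitive $m$-th roots of unity therefore occur with multiplicity $r$. With $\varphi$ denoting Euler's function, this gives Vinberg's bound \cite[\S3.1]{Vin76}
\begin{equation}\label{euler}
r\,\varphi(m)\leqslant\rk\hh .
\end{equation}

Define $p:X\to V\GIT G$ by $p(x,y)=\pi(x)$. By (V), each fiber of $p$ is a finite union of conormal bundles, so it has dimension $\dim V$. Let $D$ be the image under $\pi$ of the union of the hyperplanes $\cc\cap\ker\alpha$, $\alpha\in\Phi$. It is closed of dimension $r-1$.

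\begin{lemma}[Panyushev]\label{ci}
$X$ is a reduced irreducible complete intersection of dimension $2\dim V-\dim G=\dim V+r$, and $\Sing X\subset p^{-1}(D)$.
\end{lemma}

\begin{proof}
We have $\dim X\leqslant\dim V+r$, so Lemma~\ref{serre} applies by \eqref{dims}. The set $p^{-1}(D)$ has smaller dimension, so it contains no component of $X$. If $\pi(x)\notin D$, then $x$ is conjugate to a regular element of $\cc$, and $\gf^x=0$. Thus $X\setminus p^{-1}(D)$ is a vector bundle over an open subset of $V$, and is smooth and irreducible. Finally, a generically reduced complete intersection is reduced.
\end{proof}

We turn to rank one. Write $S^d$ for the simple $\liesl_2$-module of dimension $d+1$.

\begin{proposition}\label{rankone}
Assume that $r=1$.
\begin{enumerate}[label=(\roman*)]
\item If some non-zero $z\in\gf$ acts on $V$ with square zero, then $X$ is not normal.
\item If $\gf$ is abelian, then $X$ is normal.
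\item If $[\gf,\gf]\cong\liesl_2$, and the non-trivial part of the $\liesl_2$-module $V$ is $S^3$ or $S^2\oplus S^1$, then $X$ is normal.
\end{enumerate}
\end{proposition}

\begin{proof}
Here $X$ is normal if and only if $\dim\Sing X<\dim V$. Let $0\neq z\in\gf$. If $x\in V^z$, then $z$ centralizes $x_s$. A non-zero semisimple element of $V$ is conjugate to a multiple of $s$, and $\gf^s=0$. So $x_s=0$: \emph{all elements of $V^z$ are nilpotent}. In particular $V^z$ meets finitely many orbits, and (i) follows from Lemma~\ref{square}.

The algebras $\gf^{x,y}$ are closed under Jordan decomposition. Hence $\Sing X$ is the union of the sets $G\cdot X^z$ with $z\neq0$ semisimple or nilpotent. We bound their dimensions.

\emph{Semisimple $z$.} We may take $z$ in a fixed Cartan subalgebra of $\gf$, so only finitely many sets $X^z$ occur. Let $L$ be the connected centralizer of $z$ in $G$. By (V), applied to $[\hh^z,\hh^z]$, the group $L$ has finitely many orbits in $V^z$. Since $X^z$ is contained in the null-fiber of $(L,V^z)$, \eqref{finite} gives $\dim X^z\leqslant\dim V^z\leqslant\dim L$. As $X^z$ is $L$-stable,
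\[\dim G\cdot X^z\leqslant\dim G-\dim L+\dim X^z\leqslant\dim G<\dim V.\]
Nilpotent elements of $\gf$ lie in $[\gf,\gf]$, so this proves (ii).

\emph{Nilpotent $z$, in case \textup{(iii)}.} All such $z$ are conjugate. Choose an $\liesl_2$-triple $(z,w,f)$ in $\gf$. Write $V=V'\oplus V''$, with $V'$ the trivial and $V''$ the non-trivial part, and split $(x,y)\in X^z$ accordingly. Both $x''$ and $y''$ are sums of highest weight vectors, of positive weights for $w$. So $\langle y'',u\cdot x''\rangle=0$ for every $u$ in the center of $\gf$, and it follows that $(x',y')$ lies in the null-fiber of $(G,V')$. Since $V'\subset V^z$, that null-fiber has dimension $\dim V'$ by \eqref{finite}.

If $V''=S^3$, the pair $(x'',y'')$ lies in a plane. If $V''=S^2\oplus S^1$, it lies in a space of dimension $4$ and satisfies $\langle y'',f\cdot x''\rangle=0$. This equation is non-trivial, because of the summand $S^1$. In both cases $(x'',y'')$ lies in a set of dimension $\dim V''-2$, so $\dim X^z\leqslant\dim V-2$. The normalizer of $\K z$ has codimension $1$ in $G$ and preserves $X^z$. Hence $\dim G\cdot X^z<\dim V$.
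\end{proof}

\begin{proposition}\label{list}
Assume that $\hh$ is simple and $r=1$. Then either the hypothesis of Proposition~\ref{rankone}~\textup{(ii)} or \textup{(iii)} holds, or the Kac diagram is in Table~\ref{bad}.
\end{proposition}

\begin{proof}
\emph{The order $m$.} Let $W$ be the Weyl group of $(\hh,\tf)$, with exponents $1=e_1\leqslant\dots\leqslant e_n$. Choose homogeneous generators $P_i$ of $\K[\tf]^W$, of degrees $e_i+1$, with $P_i\circ\theta=\varepsilon_i^{-1}P_i$ for some scalars $\varepsilon_i$. We take for $P_1$ the Killing form. As $s$ is regular, the $d_sP_i$ form a basis of $\tf^*$ \cite[V, \S5.4]{Bou}. Differentiating at $s$ gives $\zeta^{e_i}\,d_sP_i\circ\theta=\varepsilon_i^{-1}d_sP_i$. The spectrum of the orthogonal map $\theta|_\tf$ is stable under inversion, so it consists of the numbers $\varepsilon_i\zeta^{e_i}$. This is Springer's formula \cite[\S\S4,~6]{Spr74}. Since $\tf_0=0$ and $\dim\tf_{\pm1}=1$,
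\begin{enumerate}[label=(\alph*)]
\item $\varepsilon_i\zeta^{e_i}\neq1$ for all $i$;
\item $\varepsilon_i\zeta^{e_i-1}\neq1$ for all $i>1$;
\item $\varepsilon_i\zeta^{e_i+1}=1$ for some $i$.
\end{enumerate}

If $\theta$ is inner, all $\varepsilon_i$ are $1$. In a classical type, $m\leqslant e_n$ would make $m$ or $m+1$ an exponent, against (a) or (b). So $m=e_n+1$ by (c). For the exceptional types, we list the integers $d$ that divide some $e_i+1$ and no $e_i-1$ with $i>1$. By (a), we then discard those that divide an exponent.
\[\begin{array}{c|l|c|l|l}
&\text{exponents}&|\Phi|&d&m\\ \hline
G_2&1,5&12&3,6&3,6\\
F_4&1,5,7,11&48&8,12&8,12\\
E_6&1,4,5,7,8,11&72&8,9,12&9,12\\
E_7&1,5,7,9,11,13,17&126&7,9,14,18&14,18\\
E_8&1,7,11,13,17,19,23,29&240&15,20,24,30&15,20,24,30
\end{array}\]
If $\theta$ is outer, there are three cases.
\begin{itemize}[leftmargin=1.5em]
\item In types $A_n^{(2)}$ and $E_6^{(2)}$, we have $-\theta|_\tf\in W$, so $\varepsilon_i=(-1)^{e_i+1}$. By (b) and (c), the order $d$ of $-\zeta$ satisfies the divisibility conditions just used. By (a), $d/2$ is not an exponent. For $A_n$, this makes $d$ the odd one of $n$ and $n+1$, and $m=2d$. For $E_6$, it gives $d\in\{9,12\}$, so $m\in\{18,12\}$.
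\item In type $D_n^{(2)}$, $m$ is even and the eigenvalues are $\zeta,\zeta^3,\dots,\zeta^{2n-3},-\zeta^{n-1}$. Now (b) excludes $m\leqslant2n-4$ and (a) excludes $m=2n-2$. Then (c) gives $m=2n$.
\item In type $D_4^{(3)}$, $3$ divides $m$ and the eigenvalues are $\zeta,\zeta^5,\omega\zeta^3,\omega^2\zeta^3$, with $\omega$ of order $3$. Here (c) gives $m\in\{3,6,12\}$, and (b) leaves $m=12$.
\end{itemize}

\emph{The Kac diagram.} For the largest value of $m$ found in each type, which is the (twisted) Coxeter number, $|\Phi|/m$ equals $\rk\gf$. Then $\gf$ is abelian by \eqref{dims}. Eight cases remain. In these, $\gf$ has $|\Phi|/m-\rk\gf$ roots. Moreover, by (K), the set $I_0$ of nodes labelled $0$ satisfies
\begin{equation}\label{marks}
\sum_{i\in I_0}a_i\ \geqslant\ b:=\sum_ia_i-m/\ell,
\end{equation}
with equality if and only if all other labels are $1$. The values are:
\[\renewcommand{\arraystretch}{1.2}
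\begin{array}{c|cccccccc}
\text{type}&G_2^{(1)}&F_4^{(1)}&E_6^{(2)}&E_6^{(1)}&E_7^{(1)}&E_8^{(1)}&E_8^{(1)}&E_8^{(1)}\\ \hline
m&3&8&12&9&14&24&20&15\\
\text{roots of }\gf&2&2&2&2&2&2&4&8\\
b&3&4&3&3&4&6&10&15
\end{array}\]
In the first six columns, $I_0$ is a single node. Also $b$ is the largest mark, and only one node carries it. So $I_0$ is that node and \eqref{marks} is an equality. For the last two columns, recall the marks of $E_8^{(1)}$:
\[\begin{smallmatrix}2&4&6&5&4&3&2&1\\&&3&&&&&\end{smallmatrix}\]
If $m=20$, then $I_0$ has type $2A_1$. The only non-adjacent pair of total mark at least $10$ consists of the $6$ and the $4$ on the long arm. If $m=15$, then $I_0$ has type $A_2+A_1$ or $4A_1$. Three nodes reach $15$ only with marks $6,5,4$, and then they are connected. Four pairwise non-adjacent nodes reach at most $14$ if they include the $6$. Otherwise they reach at most $4+3+5+3=15$, and in only one way. Again \eqref{marks} is an equality. So the last five columns give Table~\ref{bad}.

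In the first three columns, $[\gf,\gf]\cong\liesl_2$. By (K), the $\liesl_2$-module $V$ is a sum of $\rk\gf$ modules $S^{d_i}$, and $d_i>0$ only for the neighbors of $I_0$. Since $\dim V=\dim\gf+1=\rk\gf+3$, we have $\sum d_i=3$. These three diagrams are chains, so at most two $d_i$ are non-zero. This is the hypothesis of Proposition~\ref{rankone}~(iii).
\end{proof}

\begin{lemma}\label{reduction}
If $X$ is not normal, there is $a\in\cc$ such that $\lf:=[\hh^a,\hh^a]$ satisfies \eqref{S}, has a grading of rank one, and has a non-normal null-fiber.
\end{lemma}

\begin{proof}
Let $Z$ be a component of $\Sing X$ of dimension $\dim V+r-1$. As $p(Z)\subset D$ and the fibers of $p$ have dimension $\dim V$, the set $p(Z)$ has dimension $r-1$. The non-empty fibers of $p|_Z$ therefore have dimension $\dim V$. The points lying on two distinct hyperplanes $\cc\cap\ker\alpha$ form a set of dimension at most $r-2$. So we can choose $a\in\cc$, lying on exactly one of these hyperplanes, with $\pi(a)\in p(Z)$. The fiber of $p$ over $\pi(a)$ is a finite union of conormal bundles, and $Z$ is closed. By dimension, $Z$ contains one of them, say $\Lambda_x$ with $x_s=a$.

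Let $\zz$ be the center of $\hh^a$, so that $\hh^a=\zz\oplus\lf$ and $\tf=\zz\oplus(\tf\cap\lf)$. Then $\zz_0=0$, and $\zz_1$ is the chosen hyperplane of $\cc$. Hence $\lf$ satisfies \eqref{S}, with the Cartan subalgebra $\tf\cap\lf$ and the projection of $s$, and its grading has rank one.

We have $x_n\in\lf_1$. If $y\in\lf_{-1}$ commutes with $x_n$, then $(x,y)\in\Lambda_x\subset\Sing X$, so $\lf_0^{x_n,y}=\gf^{x,y}\neq0$. Thus the null-fiber of $\lf$ is singular along the conormal bundle to the orbit of $x_n$. This bundle has codimension one, by Lemma~\ref{ci}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Part (i) is Lemma~\ref{ci}. For the orders in Table~\ref{bad} we have $\varphi(m)\geqslant6$. So \eqref{euler} shows that
\begin{equation}\label{forced}
\text{if $\hh$ is of type $E$ and $m\in\{9,14,15,20,24\}$, then $r=1$.}
\end{equation}

Suppose that the Kac diagram is in Table~\ref{bad}. Then $r=1$ by \eqref{forced}. Since $\theta$ is inner and $\gf$ is not abelian, $\gf$ contains a root vector $z$ of $\hh$. As $\hh$ is simply laced, $(\ad z)^2\hh=\K z\subset\hh_0$, and so $(\ad z)^2\hh_1=0$. Thus the condition in (iii) holds. By Proposition~\ref{rankone}~(i), that condition implies that $X$ is not normal.

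It remains to show that, if $X$ is not normal, the Kac diagram is in Table~\ref{bad}. For $r=1$, this follows from Propositions~\ref{rankone} and~\ref{list}. In general, take $\lf$ as in Lemma~\ref{reduction}. A regular element of the line $(\tf\cap\lf)_1$ has a non-zero component in every non-zero $\theta$-stable ideal of $\lf$, and this component lies on the same line. So $\theta$ permutes the simple ideals of $\lf$ transitively. By (F), such an ideal $\kk$ satisfies \eqref{S}, has a grading of rank one, and has a non-normal null-fiber. Its Kac diagram is therefore in Table~\ref{bad}, and $\kk$ is of type $E$.

The Dynkin diagram of $\lf$ is a subdiagram of that of $\hh$. Hence $\hh$ is of type $E$, and $\lf=\kk$ because $\rk\hh\leqslant8$. So $m$ is one of the orders in Table~\ref{bad}, and $r=1$ by \eqref{forced}. This case has just been treated.
\end{proof}

\end{document}
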